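\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\H{\mathcal{H}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{The Sample Complexity of Variable Selection\\ in Sparse Additive Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many observations are needed to identify the relevant variables in a sparse additive regression with dependent covariates. Suppose that at most $s$ of $p$ components are nonzero, each with Sobolev smoothness $\nu>1/2$, and that the unknown design distribution has bounded sparse eigenvalues. At error probability $1/p$, the smallest squared component norm that permits exact recovery is, up to constants,
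\[
\frac{\log p}{n}+\Big(\frac{\sqrt{\log p}}{n}\Big)^{4\nu/(4\nu+1)}+s\Big(\frac{s\log p}{n}\Big)^{2\nu},
\]
for all $n$, $p$ and $s$ for which this quantity is below a constant. The first two terms are the rate of the white noise model. The third is caused by the design, and we prove that it is unavoidable. A greedy algorithm based on kernel ridge regression attains the rate without an incoherence condition. For larger error probabilities we obtain the exact order outside a window of width polylogarithmic in $s$. For fixed designs we give a selector that attains the white noise rate under a separation condition alone, without knowing $s$.

\medskip\noindent{\it Keywords:} additive model, sparsity, variable selection, minimax rate, greedy algorithm.
\end{abstract}

\section{Introduction}

The lasso can identify the relevant variables of a linear model from far fewer observations than there are covariates. Ravikumar, Lafferty, Liu and Wasserman (2007) carried this property over to the additive model
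\begin{equation}\label{model}
Y_i=f(X_i)+\epsilon_i,\qquad f(x)=\sum_{j\in S}f_j(x_j),\qquad i=1,\dots,n,
\end{equation}
where $S\subset\{1,\dots,p\}$ is unknown and $|S|\le s$. Their main theorem states that the SpAM estimator is \emph{sparsistent}, meaning that $\P(\hat S=S)\to1$. It assumes a fixed design with an incoherence property, and smoothness $\nu=2$. Let $\rho$ be the size of the weakest component. Even with the best truncation level and penalty, the conditions of that theorem require $\rho^2\gg s^{7/3}(\log (p-s)/n)^{1/3}$.

Estimation of $f$ has since been studied in depth (Meier, van de Geer and B\"uhlmann, 2009; Koltchinskii and Yuan, 2010; Raskutti, Wainwright and Yu, 2012). Less is known about selection. Huang, Horowitz and Wei (2010) prove consistency of the adaptive group lasso when $s$ is fixed. Sharp results are available in the Gaussian white noise model, where different components do not interact. See Comminges and Dalalyan (2012) and Butucea and Stepanova (2017) for selection, and Gayraud and Ingster (2012) and Kotekal and Gao (2023) for detection.

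The strongest result for regression that we know of is due to Wahl (2014). Put
\begin{equation}\label{dm}
d=\rho^{-1/\nu},\qquad m=(s/\rho^2)^{1/(2\nu)}.
\end{equation}
Under bounded sparse eigenvalues, with $|S|$ known exactly and $p\ge n$, he shows that a search over all subsets errs with probability polynomially small in $p$ when
\begin{equation}\label{wahl}
n\gtrsim \rho^{-2}\log p+s^{1/(4\nu)}\rho^{-2}\sqrt{d\log p}+sm\log^4p .
\end{equation}
He observes that neither the factor $s^{1/(4\nu)}$ nor the last term appears in the white noise lower bound.

In this paper we close that gap. The factor $s^{1/(4\nu)}$ can be removed. The last term cannot, but its correct form is $sm\log p$. Let $n^*$ be the least sample size at which the error probability can be made at most $\delta$, and write
\begin{equation}\label{NM}
L=\log(p/\delta),\qquad N=\rho^{-2}\big(L+\sqrt{dL}\big),\qquad M=sm\log(1/\delta)+sd\log p .
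\end{equation}
We prove the following.
\begin{center}
\begin{tabular}{ll}
Polynomially small $\delta$: & $n^*\asymp \rho^{-2}\big(L+\sqrt{dL}\big)+smL$\\[8pt]
Every $\delta\le 1/10$: & $N+M\lesssim n^*\lesssim\min\{N+M\log^2(2s),\ N\log^9(2s)+M\}$
\end{tabular}
\end{center}
The first line places no restriction on the growth of $s$ or $p$, and it is attained by an algorithm that runs in polynomial time. The second gives $n^*\asymp N+M$ unless $N/M$ lies in a window of width polylogarithmic in $s$.

The upper bounds rest on using two resolutions. A component can be detected from about $d$ basis functions, but the other components must be removed with about $m$ basis functions each. Our statistics pay only the $\sqrt d$ fluctuation of the coarser resolution. For the lower bound $M$ we construct well conditioned designs in which two different sparse models agree except on a rare event.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:methods} describes two selectors. The theorems are stated in Section~\ref{sec:theory} and discussed in Section~\ref{sec:discussion}. All proofs are in Section~\ref{sec:proofs}.

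\section{Notation and Assumptions}\label{sec:notation}

In \eqref{model}, $X_i\in[0,1]^p$, and the $\epsilon_i$ are independent $N(0,\sigma^2)$ variables, independent of the design. We take $\sigma>0$ and $\nu>1/2$ to be known. Throughout, $p\ge\max(s,2)$, $0<\rho\le1$ and $0<\delta\le1/10$.

Let $\psi_{2k-1}(x)=\sqrt2\cos(2\pi kx)$ and $\psi_{2k}(x)=\sqrt2\sin(2\pi kx)$ for $k\ge1$, and let $\psi_{jk}(x)=\psi_k(x_j)$. For $h=\sum_{j}h_j=\sum_{j,k}\beta_{jk}\psi_{jk}$ define
\[
\|h\|^2=\sum_{j,k}\beta_{jk}^2,\qquad J(h)=\sum_{j,k}k^{2\nu}\beta_{jk}^2,\qquad |h|_\lambda^2=\|h\|^2+\lambda J(h).
\]
The space $\H_A$ consists of those $h$ with $J(h)<\infty$ and $h_j=0$ for $j\notin A$. We write $h_B=\sum_{j\in B}h_j$. The empirical measure of the design is $P_n$, and $\|\cdot\|_n$ and $\|\cdot\|_P$ are the norms of $L_2(P_n)$ and $L_2(P)$. For vectors, $|\cdot|$ is the Euclidean norm, and for matrices $\|\cdot\|$ is the operator norm. The signal class is
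\[
\mathcal F(s,\rho)=\Big\{f=\sum_{j\in S}f_j:\ |S|\le s,\ \ J(f_j)\le1\ \text{and}\ \|f_j\|\ge\rho\ \text{for } j\in S\Big\}.
\]

In the random design results, the $X_i$ are independent draws from an unknown $P$. For an integer $K\ge2$ and $\kappa\ge1$, the class $\mathcal P(K,\kappa)$ contains all $P$ such that
\begin{equation}\label{riesz}
\kappa^{-1}\|h\|^2\le\|h\|_P^2\le\kappa\|h\|^2\qquad\text{for all }h\in\H_A,\ |A|\le Ks .
\end{equation}
This is the additive form of the sparse Riesz condition of Zhang and Huang (2008). Conditions of this kind are used by Koltchinskii and Yuan (2010) and Wahl (2014). We define $n^*$ as the least $n$ for which some selector satisfies $\P(\hat S\ne S)\le\delta$ for all $f\in\mathcal F(s,\rho)$ and $P\in\mathcal P(K,\kappa)$. Unless stated otherwise, the constants $c,C,\rho_0$ and those hidden in $\lesssim$ and $\asymp$ depend only on $(\nu,\sigma,\kappa,K)$.

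The centering of the components is a convenience. An unknown intercept is removed by passing to $(Y_{2i}-Y_{2i-1})/\sqrt2$ and differencing the basis functions in the same way. They remain bounded, and the upper bounds hold with the variance in place of $\|h\|_P^2$ in \eqref{riesz}.

\section{Two Selectors}\label{sec:methods}

\emph{Selection by testing.}
Fix $\gamma>0$. For disjoint sets $A$ and $B\neq\emptyset$, put $\lambda=\gamma^2|B|/(16|A|)$ and $\mu=\gamma^2/16$, and define
\begin{align*}
R_0(y)&=\min_{h\in\H_A}\ \|y-h\|_n^2+\lambda J(h),\\
R_1(y)&=\min_{h\in\H_A,\,g\in\H_B}\ \|y-h-g\|_n^2+\lambda J(h)+\mu J(g).
\end{align*}
When $A$ is empty, the terms in $h$ are omitted. The difference is a quadratic form, $R_0(y)-R_1(y)=y^T\Delta y/n$. Let
\[
G(A,B)=R_0(Y)-R_1(Y)-\sigma^2\tr(\Delta)/n .
\]
We reject $A$ if $G(A,B)>\gamma^2|B|/4$ for some $B$. The \emph{testing selector} returns a set of smallest size that is not rejected. The statistic $G$ is a penalized relative of the generalized likelihood ratio of Fan and Jiang (2005). Its centering follows the usual practice in minimax testing (Ingster and Suslina, 2003). What matters here is that $A$ and $B$ are smoothed by different amounts.

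\medskip
\emph{Staged pursuit.}
The second selector avoids the search over subsets. Given $\tau\ge1$, set
\[
\eta=2^{-19}\tau^{-2},\qquad T=\lceil768\tau^2\log(1/\eta)\rceil,\qquad t_{\max}=\lfloor\log_2(s/\rho^2)\rfloor .
\]
Stage $t$ uses the parameters
\[
e_t=s2^{-t},\quad l_t=\min\{s,\lfloor e_t/\rho^2\rfloor\},\quad r_t^2=\frac{e_t}{l_t},\quad \lambda_t=\frac{\eta e_t}{s},\quad D_t=\lfloor(\eta r_t^2)^{-1/(2\nu)}\rfloor .
\]
Here $e_t$ will bound the energy of the missed components, and $l_t$ the number of false inclusions. Figure~\ref{fig:algo} gives the algorithm. The vectors $z_j$ and $\hat b_j$ are linear in $Y$, so their covariances given the design are explicit. Only $O(\log(2s/\rho))$ kernel ridge regressions are fitted. The running time is therefore polynomial, if a kernel evaluation counts as one operation. Alternating growth with pruning is an idea from linear regression (Needell and Tropp, 2009; Zhang, 2011).

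\begin{figure}[t]
{\sc Staged Pursuit}
\smallskip\hrule\smallskip
\begin{enumerate}
\item[] \emph{Input}: the data and $s,\rho,\tau$. \emph{Initialize} $A=\emptyset$.
\item[] \emph{For} $t=0,\dots,t_{\max}$:
\begin{enumerate}
\item[] \emph{Grow.} Repeat $T$ times:
\begin{enumerate}
\item[(1)] Fit $\hat h=\argmin_{h\in\H_A}\|Y-h\|_n^2+\lambda_tJ(h)$.
\item[(2)] For $j\notin A$, let $z_j=(\langle Y-\hat h,\psi_{jk}\rangle_n)_{k\le D_t}$ and $U_j=|z_j|^2-\tr\Cov(z_j)$.
\item[(3)] Add the $l_t$ variables with the largest $U_j$ (all of them, if fewer remain).
\end{enumerate}
\item[] \emph{Prune.}
\begin{enumerate}
\item[(4)] Refit $\hat h$. For $j\in A$, let $\hat b_j$ be the first $D_t$ coefficients of $\hat h_j$, and let $V_j=|\hat b_j|^2-\tr\Cov(\hat b_j)$.
\item[(5)] Remove from $A$ every $j$ with $V_j<r_t^2/64$.
\end{enumerate}
\end{enumerate}
\item[] \emph{Output}: $\hat S=A$.
\end{enumerate}
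\hrule
\caption{The ridge fit becomes finer as the stages proceed, while the scores never use more than a constant multiple of $d$ frequencies.}\label{fig:algo}
\end{figure}

\section{Theoretical Properties}\label{sec:theory}

\subsection{Fixed designs}

Define
\[
\gamma_n^2=\frac{\sigma^2L}{n}+\Big(\frac{\sigma^2\sqrt L}{n}\Big)^{4\nu/(4\nu+1)} .
\]
For fixed $\sigma$, the conditions $\rho\gtrsim\gamma_n$ and $n\gtrsim N$ are equivalent. Our first result makes no assumption on eigenvalues.

\begin{theorem}\label{thm:test}
Let $f=\sum_{j\in S}f_j$ with $J(f_j)\le1$. Suppose that
\begin{equation}\label{sep}
\|f-h\|_n^2\ge\gamma^2|S\setminus A|\qquad\text{whenever } |A|\le|S|,\ h\in\H_A,\ J(h)\le16|A| .
\end{equation}
If $\gamma\ge C_\nu\gamma_n$, where $C_\nu$ depends only on $\nu$, then the testing selector returns $S$ with probability at least $1-\delta$.
\end{theorem}

Condition \eqref{sep} only weakens as $\gamma$ decreases. One may therefore always use $\gamma=C_\nu\gamma_n$, which requires no knowledge of $s$, $\rho$ or the conditioning of the design. In linear models, the corresponding condition is the degree of separation of Shen, Pan and Zhu (2012). Zhang, Liu and Yang (2026) give a version for groups, in which the required separation grows linearly with the group dimension. Here it grows as the square root.

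For staged pursuit we need a regularized eigenvalue condition. We say that $\mathrm D(\tau,k)$ holds if, for each $l\in\{1,\dots,s\}$ and $\lambda=\eta\rho^2l/s$,
\begin{equation}\label{D}
\tau^{-1}|h|_\lambda^2\le\|h\|_n^2+\lambda J(h)\le\tau|h|_\lambda^2\qquad\text{for all }h\in\H_{S\cup B},\ |B|\le kl .
\end{equation}
These inequalities then hold for every larger $\lambda$ as well.

\begin{theorem}\label{thm:pursuit}
Let $f\in\mathcal F(s,\rho)$ and suppose that $\mathrm D(\tau,T+1)$ holds. If $\rho\ge C_{\nu,\tau}\gamma_n$, then staged pursuit returns $S$ with probability at least $1-\delta$.
\end{theorem}

The number $\tau$ may be any constant, so no incoherence is involved.

\subsection{Random designs}

Let $K_0(\kappa)=T+2$, where $T$ is computed from $\tau=400\kappa$.

\begin{theorem}\label{thm:upper}
Let $f\in\mathcal F(s,\rho)$ and $P\in\mathcal P(K,\kappa)$.
\begin{enumerate}
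\item[(a)] Suppose that
\[
n\ge C\big\{N+sm\log(s/\delta)+sd\log p\,\log^2(2s)\big\}.
\]
Then the testing selector, with $\gamma$ a suitable constant multiple of $\gamma_n$, errs with probability at most $\delta$. If $K\ge K_0(\kappa)$, the same holds for staged pursuit with $\tau=400\kappa$.
\item[(b)] If $K\ge K_0(\kappa)$, then $n^*\le C\{N\log^9(2s)+M\}$.
\end{enumerate}
\end{theorem}

Part (b) uses a version of staged pursuit that takes new observations at each step. We turn to the converse.

\begin{theorem}\label{thm:lower}
If $\kappa\ge30$ and $\rho\le\rho_0$, then $n^*\ge c(N+M)$. This remains true if $P$ is known to the selector and its one-dimensional marginals have densities between $1/2$ and $3/2$.
\end{theorem}

The term $N$ is needed even for independent uniform covariates. The argument for $M$ makes no use of the noise once $s\ge2K+2$.

Since $d\log^2(2s)\le Cm$, Theorems~\ref{thm:upper}(a) and \ref{thm:lower} give our main result.

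\begin{corollary}\label{cor:main}
Let $\kappa\ge30$, $\rho\le\rho_0$ and $\delta\le p^{-\alpha}$ for a fixed $\alpha>0$. Then, for all $s$ and $p$,
\[
n^*\asymp\rho^{-2}\big(L+\sqrt{dL}\big)+smL,
\]
with constants that also depend on $\alpha$. Equivalently, the critical signal strength is
\[
\rho^2\asymp\frac Ln+\Big(\frac{\sqrt L}{n}\Big)^{4\nu/(4\nu+1)}+s\Big(\frac{sL}{n}\Big)^{2\nu}.
\]
\end{corollary}

For example, take $\nu=2$ and bounded $s$. When $\log p\le n^{1/5}$, the rate for $\rho^2$ is $(\sqrt{\log p}/n)^{8/9}$, against $(\log p/n)^{1/3}$ in the SpAM theorem. For a general $\delta$, combining both parts of Theorem~\ref{thm:upper} with Theorem~\ref{thm:lower} gives the following.

\begin{corollary}\label{cor:all}
Let $\kappa\ge30$, $K\ge K_0(\kappa)$ and $\rho\le\rho_0$. Then
\[
N+M\lesssim n^*\lesssim\min\{N+M\log^2(2s),\ N\log^9(2s)+M\}.
\]
In particular, let $s\asymp n^a$, $\log p\asymp n^\xi$ and $\rho\asymp n^{-\beta}$, with $a\ge0$ and $\xi,\beta>0$. Uniform sparsistence is possible if
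\[
2\beta<\min\Big\{1-\xi,\ \ \frac{2\nu(2-\xi)}{4\nu+1},\ \ 2\nu-(2\nu+1)a,\ \ 2\nu(1-a-\xi)\Big\},
\]
and it is impossible if the reverse strict inequality holds.
\end{corollary}

The last statement follows by taking $\delta=1/n$ in the upper bound and $\delta=1/10$ in the lower bound.

\section{Discussion}\label{sec:discussion}

Selection in an additive regression behaves as in the white noise model until the sample becomes too small to reveal the dependence among the covariates. Corollary~\ref{cor:main} locates this transition up to constants. When $\delta$ is not polynomially small in $p$, our bounds do not match in the window $\log^{-9}(2s)<N/M<\log^2(2s)$. There they differ by a factor of at most $C\log^2(2s)$. We expect $N+M$ to be the true order in this window too, but we have not proved it.

Our selectors are different from the SpAM estimator, and we make no claim about its optimality. Our design conditions are not formally comparable with the incoherence condition for SpAM. They allow much stronger correlation with the relevant variables, but they involve all sparse sets.

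The term $M$ describes the worst case over $\mathcal P(K,\kappa)$. The designs that produce it have regular marginals but singular joint laws, and special designs may need fewer observations. Adaptation to an unknown $\nu$ or $\sigma$ is also left open.

\section{Proofs}\label{sec:proofs}

We use the following standard inequalities, in which $x\ge1$.
\begin{enumerate}
\item[(I1)] If $\xi\sim N(0,\Gamma)$, then $\big||\xi|^2-\tr\Gamma\big|\le2\sqrt{x\tr\Gamma^2}+2\|\Gamma\|x$ with probability at least $1-2e^{-x}$ (Laurent and Massart, 2000).
\item[(I2)] Let $Z=\sup_g|(P_n-P)g|$, over a separable class with $|g|\le b$ and $Pg^2\le v$. Then $Z\le2\E Z+C(\sqrt{vx/n}+bx/n)$ with probability at least $1-e^{-x}$ (Bousquet, 2002). In particular, if $\phi$ takes values in a Hilbert space, $|\phi|\le b$ and $P|\phi|^2\le v$, then $|(P_n-P)\phi|\le C(\sqrt{vx/n}+bx/n)$ with that probability.
\item[(I3)] If $\phi\in\mathbb R^q$, $|\phi|\le b$ and $\|P\phi\phi^T\|\le\kappa$, then for $0<\epsilon\le1$ we have $\|(P_n-P)\phi\phi^T\|\le\epsilon$ with probability at least $1-2q\exp(-c_{\epsilon,\kappa}n/b^2)$. For fixed $q_1\times q_2$ matrices $A_i$ and independent standard normal $g_i$,
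\[
\Big(\E\Big\|\sum g_iA_i\Big\|\Big)^2\le2\log(q_1+q_2)\max\Big\{\Big\|\sum A_iA_i^T\Big\|,\Big\|\sum A_i^TA_i\Big\|\Big\}.
\]
Both are in Tropp (2015).
\end{enumerate}

\begin{lemma}\label{lem:chi}
Let $Z\sim N(\theta,\Gamma)$ with $\|\Gamma\|\le v$ and $\tr\Gamma\le vq$. With probability at least $1-4e^{-x}$,
\[
\big||Z|^2-\tr\Gamma-|\theta|^2\big|\le\tfrac12|\theta|^2+2v\sqrt{qx}+6vx .
\]
\end{lemma}

\begin{proof}
Apply (I1) to $\xi=Z-\theta$. With probability at least $1-2e^{-x}$, the cross term satisfies $2|\langle\theta,\xi\rangle|\le2|\theta|\sqrt{2vx}\le\frac12|\theta|^2+4vx$.
\end{proof}

\subsection{Fixed designs}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $\mathbf K_A$ be the $n\times n$ matrix with entries $n^{-1}\sum_{j\in A}\sum_kk^{-2\nu}\psi_{jk}(X_i)\psi_{jk}(X_{i'})$. Put $W=(I+\mathbf K_A/\lambda)^{-1/2}$, with $W=I$ if $A=\emptyset$, and put $H=\mathbf K_B/\mu$. The formula for the value of a ridge regression gives
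\[
\Delta=W\{I-(I+WHW)^{-1}\}W .
\]
Hence $0\preceq\Delta\preceq I$, and $\tr\Delta\le\sum_i\min(1,\omega_i)$, where $\omega_i$ are the eigenvalues of $H$. Let $q=\lceil\gamma^{-1/\nu}\rceil$. The frequencies $k\le q$ contribute to $H$ a matrix of rank at most $|B|q$. The others contribute a positive semidefinite matrix of trace at most $2|B|\mu^{-1}\sum_{k>q}k^{-2\nu}\le C|B|q$. So $\tr\Delta\le C|B|q$.

Apply Lemma~\ref{lem:chi} to $\Delta^{1/2}Y/\sqrt n$, with $v=\sigma^2/n$ and $x=3|B|L$. Write $\bar G=R_0(f)-R_1(f)$. For $C_\nu$ large enough, the lemma gives
\begin{equation}\label{G}
\tfrac12\bar G-\tfrac18\gamma^2|B|\le G(A,B)\le\tfrac32\bar G+\tfrac18\gamma^2|B| .
\end{equation}
We need \eqref{G} for the pairs $(S,B)$, and for the pairs $(A,S\setminus A)$ with $|A|\le|S|$ and $A\ne S$. In the second family $|A\setminus S|\le|B|$. So there are at most $2p^{2l}$ pairs with $|B|=l$, and \eqref{G} fails for one of them with probability at most $8\sum_{l\ge1}p^{2l}(\delta/p)^{3l}\le\delta$.

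For $A=S$, the choice $h=f$ shows that $\bar G\le R_0(f)\le\gamma^2|B|/16$. Then $G(S,B)\le\frac7{32}\gamma^2|B|$, and $S$ is not rejected.

Now let $|A|\le|S|$, $A\neq S$ and $B=S\setminus A$. If $J(h)\le16|A|$, then \eqref{sep} applies, and otherwise $\lambda J(h)\ge\gamma^2|B|$. Thus $R_0(f)\ge\gamma^2|B|$. The choice $h=f_{S\cap A}$, $g=f_B$ gives $R_1(f)\le\gamma^2|B|/8$. Therefore $G(A,B)\ge\frac5{16}\gamma^2|B|$, and $A$ is rejected.
\end{proof}

We analyze staged pursuit in a form that will also serve for Theorem~\ref{thm:upper}(b). Let $\|\cdot\|_\circ$ be either $\|\cdot\|_n$ or $\|\cdot\|_P$, and assume that $\mathrm D(\tau,T+1)$ holds with this norm in place of $\|\cdot\|_n$. Fix a stage and drop the subscript $t$. The definitions give
\begin{equation}\label{params}
\rho^2\le r^2\le2,\qquad 1\le D\le Cd,\qquad \eta\rho^2l/s\le\lambda\le\eta r^2,\qquad \lambda D^{2\nu}\le1,\qquad (D+1)^{-2\nu}\le\eta r^2 .
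\end{equation}
For a set $A$, let $\cE(A)=\|f_{S\setminus A}\|^2$. Call $A$ \emph{admissible} if $\cE(A)\le e$ and $|A\setminus S|\le(T+1)l$. An admissible set has $|S\setminus A|\le l$. Let
\[
Q(A)=\min_{h\in\H_A}\|f-h\|_\circ^2+\lambda J(h),
\]
and let $\bar h$ be the minimizer. Put $\bar z_j=(\langle f-\bar h,\psi_{jk}\rangle_\circ)_{k\le D}$, and let $\bar b_j$ be the first $D$ coefficients of $\bar h_j$. The subscript $B$ on these vectors denotes concatenation over $j\in B$.

\begin{lemma}\label{lem:det}
Suppose that, at every step whose current set $A$ is admissible, the scores satisfy
\begin{equation}\label{scores}
\tfrac14|\bar z_B|^2-\eta e\le\sum_{j\in B}U_j\le3|\bar z_B|^2+\eta e,\qquad
\tfrac14|\bar b_B|^2-\eta e\le\sum_{j\in B}V_j\le3|\bar b_B|^2+\eta e .
\end{equation}
The first bound is required in growing steps for all $B\subset A^c$ with $|B|\le l$. The second is required in pruning steps for all $B\subset A$ with $|B|\le l$. Then all the sets visited are admissible, and the output is $S$.
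\end{lemma}

\begin{proof}
We show by induction that, at the start of stage $t$,
\begin{equation}\label{inv}
\cE(A)\le e_t,\qquad|A\setminus S|\le l_t .
\end{equation}
This is true for $t=0$. For $t=t_{\max}+1$ we have $e_t<\rho^2$ and $l_t=0$, so it says that $A=S$. If \eqref{inv} holds at the start of a stage, every set in that stage is admissible.

Write $W=S\setminus A$. Comparing $\bar h$ with $f_{S\cap A}$, and using \eqref{D} and $\lambda J(f)\le\eta e$, we obtain
\begin{equation}\label{Qbounds}
Q(A)\le\tau(\cE(A)+\eta e)\le2\tau e,\qquad \cE(A)\le|f-\bar h|_\lambda^2\le2\tau(Q(A)+\eta e).
\end{equation}

\emph{Growing.} Suppose that $Q=Q(A)\ge256\tau\eta e$. Let $u=f-\bar h$. The normal equations read $\langle u,g\rangle_\circ=\lambda J(\bar h,g)$ for $g\in\H_A$, where $J(\cdot,\cdot)$ is the bilinear form of $J$. They give $Q=\langle u,f\rangle_\circ$. Split $f$ into $f_{S\cap A}$, the part $f'$ of $f_W$ with frequencies above $D$, and the rest. By \eqref{params}, $|f'|_\lambda^2\le2\eta e$. The Cauchy--Schwarz inequality, \eqref{D} and \eqref{Qbounds} then give
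\[
Q\le\sqrt{Q\eta e}+\sqrt{2\tau Q\eta e}+|\bar z_W|\sqrt{\cE(A)}\le\tfrac12Q+2|\bar z_W|\sqrt{\tau Q}.
\]
So $|\bar z_W|^2\ge Q/(16\tau)$. Let $B$ be the set added in step (3). Its total score is at least that of any superset of $W$ in $A^c$ of the same size. By \eqref{scores},
\[
|\bar z_B|^2\ge\tfrac1{12}|\bar z_W|^2-\tfrac23\eta e\ge Q/(384\tau).
\]
The function $g=\sum_{j\in B,k\le D}\bar z_{jk}\psi_{jk}$ satisfies $\langle u,g\rangle_\circ=|\bar z_B|^2$ and $\|g\|_\circ^2+\lambda J(g)\le2\tau|\bar z_B|^2$. Using $\bar h+g/(2\tau)$ as a candidate,
\[
Q(A\cup B)\le Q-\frac{|\bar z_B|^2}{2\tau}\le\Big(1-\frac1{768\tau^2}\Big)Q .
\]
Adding variables never increases $Q$. After $T$ steps we therefore have $Q\le256\tau\eta e$. By \eqref{Qbounds},
\begin{equation}\label{small}
\cE(A)\le\|f-\bar h\|^2\le\epsilon e,\qquad\text{where }\epsilon=514\tau^2\eta<2^{-9}.
\end{equation}

\emph{Pruning.} Let $B$ be any set of at most $l$ retained variables outside $S$. By \eqref{scores} and \eqref{small}, $|B|r^2/64\le4\epsilon lr^2$, so $|B|\le l/2$. Hence at most $\lfloor l/2\rfloor\le l_{t+1}$ variables outside $S$ are retained.

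Next let $B$ be any set of at most $l$ removed variables in $S$. By \eqref{scores}, $|\bar b_B|^2\le(1/16+4\eta)e$. With \eqref{params} and \eqref{small} this gives
\[
\|f_B\|^2\le2|\bar b_B|^2+2\epsilon e+\eta e\le e/4 .
\]
If $l<s$, then $e<2l\rho^2$, and the last bound forces $|B|<l/2$. So, whether or not $l=s$, at most $l$ variables of $S$ are removed, and we may take $B$ to be all of them. The new set has $\cE\le e/4+\epsilon e\le e_{t+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pursuit}]
We verify \eqref{scores} with $\|\cdot\|_\circ=\|\cdot\|_n$. For a fixed admissible $A$, the vectors $z_B$ and $\hat b_B$ are Gaussian with means $\bar z_B$ and $\bar b_B$. The residual map of a ridge fit is a contraction, so \eqref{D} and \eqref{params} give $\|\Cov(z_B)\|\le2\tau\sigma^2/n$. The fit to any vector $y$ satisfies
\[
\tau^{-1}\|\hat h\|^2\le\|\hat h\|_n^2+\lambda J(\hat h)=\langle y,\hat h\rangle_n\le\|y\|_n^2,
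\]
so $\|\Cov(\hat b_B)\|\le\tau\sigma^2/n$.

Apply Lemma~\ref{lem:chi} with $v=2\tau\sigma^2/n$, $q=lD$ and $x=C_1Le/\rho^2$. Since $l\le e/\rho^2$,
\begin{equation}\label{noise}
2v\sqrt{qx}+6vx\le Cv\,\frac e{\rho^2}\big(\sqrt{dL}+L\big)=CvNe .
\end{equation}
This is at most $\eta e$ when $\rho\ge C_{\nu,\tau}\gamma_n$. At stage $t$ there are at most $(p+1)^{(T+3)l}$ pairs $(A,B)$ to consider. For $C_1$ large, \eqref{scores} therefore fails at this stage with probability at most $\exp(-2Le_t/\rho^2)$. As $e_t/\rho^2\ge2^{t_{\max}-t}$, these probabilities sum to at most $\delta$. Lemma~\ref{lem:det} completes the proof.
\end{proof}

\subsection{Random designs}

Let $\tau=400\kappa$, $\ell=\log(2sd)$ and $m_\lambda=\lambda^{-1/(2\nu)}$. For $\lambda\le1$ we have $\sum_k(1+\lambda k^{2\nu})^{-1}\le Cm_\lambda$. By the Cauchy--Schwarz inequality, a function $h=\sum\beta_{jk}\psi_{jk}\in\H_A$ satisfies
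\begin{equation}\label{sup}
\|h\|_\infty\le\sqrt2\sum_{j,k}|\beta_{jk}|\le C\sqrt{|A|m_\lambda}\ |h|_\lambda .
\end{equation}

\begin{lemma}\label{lem:design}
Let $P\in\mathcal P(K,\kappa)$, $1\le l\le s$, $\eta\rho^2/s\le\lambda\le1$ and $x\ge1$. Suppose that one of the following holds:
\[
\text{\rm(i)}\ \ n\ge Cm_\lambda(s\ell^3+l\ell^2\log p+sx),\qquad\quad
\text{\rm(ii)}\ \ n\ge Cm_\lambda(s\ell+l^2\log p+sx).
\]
Then \eqref{D} holds for this $l$ and $\lambda$, with $k=K-1$, with probability at least $1-e^{-x}$.
\end{lemma}

Case (i) adapts the level set method used for restricted isometries by Bourgain (2014) and Haviv and Regev (2017); see also Brugiapaglia, Dirksen, Jung and Rauhut (2021). Those results would multiply the entire dimension $sm_\lambda$ by $\log p$ and by further logarithms. We must avoid this.

\begin{proof}
Consider the functions $u=u_S+u_B$ with $|u|_\lambda\le1$, $B\cap S=\emptyset$ and $|B|\le(K-1)l$. Put $\epsilon=1/(22\sqrt\kappa)$. The frequencies above $F$ contribute at most $C(s\lambda^{-1}F^{1-2\nu})^{1/2}$ to $\|u\|_\infty$. This is at most $\epsilon$ for some $F$ with $\log F\le C\ell$. It suffices to prove that all such functions with frequencies at most $F$ satisfy
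\begin{equation}\label{two}
\|u\|_P\le9\|u\|_n+\epsilon,\qquad\|u\|_n\le9\|u\|_P+\epsilon .
\end{equation}
Indeed, \eqref{two} then holds without truncation, with $11\epsilon$ in place of $\epsilon$. Squaring gives $\|u\|_P^2\le162\|u\|_n^2+1/(2\kappa)$ and the reverse bound. With \eqref{riesz}, these imply \eqref{D} for $|u|_\lambda=1$.

Let $a^2=C_1sm_\lambda$ and $b^2=C_1lm_\lambda$. We choose $C_1\geq1$ so that the right side of \eqref{sup} is at most $a$ for $u_S$ and at most $b$ for $u_B$.

\emph{Case (i).} Let $y_0=\epsilon/30$ and $\zeta=y_0^2/a^2$. Let $y$ range over the levels $2^iy_0\le a$, $i\ge0$. There are at most $C\ell$ levels, and $\sum_yy^2\le\frac43a^2$.

By \eqref{sup}, $u_S$ is the expectation of a random element of $\{0\}\cup\{\pm a\psi_{jk}/\sqrt2:j\in S,k\le F\}$. Average $\lceil8a^2y^{-2}\log(4/\zeta)\rceil$ independent copies. By Hoeffding's inequality, at any given point the average is within $y/2$ of $u_S$, except with probability $\zeta/2$. Treat $u_B$ in the same way, with $b$ in place of $a$ and with $j$ ranging over all variables. If $y\ge2b$, approximate $u_B$ by zero instead. The resulting approximations lie in a nonrandom class $\mathcal N_y$ with
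\[
\log|\mathcal N_y|\le Cy^{-2}\ell\,(a^2\ell+b^2\log p).
\]
By Fubini's theorem, for each $u$ some $\tilde u\in\mathcal N_y$ has $(P+P_n)(|u-\tilde u|>y)\le2\zeta$.

Put $x_y=\log|\mathcal N_y|+x+C\ell$. By Bernstein's inequality and a union bound, with probability at least $1-e^{-x}$, every event $\Omega=\{|\tilde u|>2y\}$ with $\tilde u\in\mathcal N_y$, at every level, satisfies
\[
P(\Omega)\le2P_n(\Omega)+2x_y/n,\qquad P_n(\Omega)\le2P(\Omega)+2x_y/n .
\]
It follows that
\[
P(|u|>3y)\le2P_n(|u|>y)+6\zeta+2x_y/n .
\]
Since $|u|\le2a$, we have the pointwise inequalities
\[
u^2\le9y_0^2+27\sum_yy^2\mathbf 1\{|u|>3y\},\qquad\sum_yy^2\mathbf 1\{|u|>y\}\le\tfrac43u^2 .
\]
Therefore
\[
\|u\|_P^2\le72\|u\|_n^2+225y_0^2+\frac Cn\big(a^2\ell^3+b^2\ell^2\log p+a^2x\big)\le72\|u\|_n^2+\epsilon^2 .
\]
The same argument applies with $P$ and $P_n$ exchanged. This proves \eqref{two}.

\emph{Case (ii).} Let $\phi_A=(\psi_{jk}/\sqrt{1+\lambda k^{2\nu}})_{j\in A,k\le F}$. Then $|\phi_S|\le a$, $|\phi_B|\le b$, and both second moment matrices have norm at most $\kappa$. Put $\Xi_{AA'}=(P_n-P)\phi_A\phi_{A'}^T$. It is enough to bound $\|\Xi_{SS}\|$, $\max_B\|\Xi_{BB}\|$ and $Z=\max_B\|\Xi_{SB}\|$ by $\epsilon^2/4$.

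There are at most $(p+1)^{Kl}$ sets $B$. Under (ii), $n/a^2$ exceeds a large multiple of $\ell+x$, and $n/b^2$ exceeds a large multiple of $\ell+x+l\log p$. So (I3) gives the first two bounds, except with probability $a^{-2}e^{-x}/2$. Let $\Lambda$ be the largest of the norms $\|P_n\phi_S\phi_S^T\|$ and $\|P_n\phi_B\phi_B^T\|$. Since $\Lambda\le a^2$ always, we also get $\E\Lambda\le\kappa+2$.

By symmetrization,
\[
\E Z\le C\,\E\max_B\Big\|\frac1n\sum_ig_i\phi_S(X_i)\phi_B(X_i)^T\Big\|,
\]
where the $g_i$ are standard normal. Condition on the design. By (I3), each norm on the right has expectation at most $C\sqrt{a^2\Lambda\ell/n}$. As a function of $g$, it has Lipschitz constant at most $\sqrt{b^2\Lambda/n}$. Gaussian concentration and the bound on the number of sets give
\[
\E Z\le C\sqrt{(a^2\ell+b^2l\log p)/n}.
\]
Finally apply (I2) to $Z$, with envelope $a^2$ and variance at most $\kappa a^2$. Under (ii), it gives $Z\le\epsilon^2/4$, except with probability $e^{-x}/2$.
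\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
We apply Lemma~\ref{lem:design} for each $l\le s$, with $\lambda=\eta\rho^2l/s$ and $x=\log(2s/\delta)$. Here $m_\lambda=Cml^{-1/(2\nu)}$, so that $lm_\lambda\le Csd$.

First suppose that $d\ge s^{6/(2\nu-1)}$. Then $s^3\le d^{\nu-1/2}$ and $\ell\le Cd^{\nu-1/2}$. The right side of (ii) is at most
\[
Cs^3d(\ell+L)\le Cd^{2\nu}L\le CN .
\]
In this case $n\ge CN$ is already enough.

Otherwise $\ell\le C\log(2s)$. Let $l_0=s^{1/2-1/(4\nu)}$. For $l\le l_0$ we have $l^2m_\lambda\le Csd$, so the right side of (ii) is at most $C\{sm\log(s/\delta)+sd\log p\}$. For $l>l_0$ we have $m_\lambda\ell^3\le Cm$, so the right side of (i) is at most $C\{sm\log(s/\delta)+sd\log p\log^2(2s)\}$.

Thus $\mathrm D(\tau,K-1)$ holds with probability at least $1-\delta/2$. If $K\ge K_0(\kappa)$, condition on the design and apply Theorem~\ref{thm:pursuit} with $\delta/2$.

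For the testing selector, take $A\neq S$ and $h$ as in \eqref{sep}, and let $l=|S\setminus A|$. Then $|A\setminus S|\le l$, $\|f-h\|^2\ge l\rho^2$ and $J(f-h)\le25s$. By $\mathrm D(\tau,1)$,
\[
\|f-h\|_n^2\ge l\rho^2/\tau-25\eta l\rho^2\ge l\rho^2/(2\tau).
\]
So \eqref{sep} holds for every $\gamma^2\le\rho^2/(2\tau)$, and Theorem~\ref{thm:test} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
By the preceding proof we may assume that $\ell\le C\log(2s)$. We run staged pursuit with new observations at every growing and pruning step. The current set $A$ is then independent of the data used in that step, and we regard it as fixed and admissible. We shall construct scores that satisfy \eqref{scores} with $\|\cdot\|_\circ=\|\cdot\|_P$. Using new batches at geometrically finer resolutions is in the spirit of Gross (2011) and Krieg (2019).

Write $|\cdot|_i=|\cdot|_{\lambda_i}$ and $m_i=m_{\lambda_i}$. Let $n_0=C_0\ell^7N$ and $x_i=\log(1/\delta)+C_0(t_{\max}-i+1)$, where $C_0$ is a large constant.

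\emph{The fit.} In a step of stage $t$, start from $\hat h=0$. For $i=0,\dots,t$, perform $R$ updates
\[
\hat h\ \leftarrow\ \argmin_{g\in\H_A}\ \|Y-g\|_n^2+\lambda_iJ(g)+|g-\hat h|_i^2 .
\]
Each update is computed from its own batch of size $n_i=\lceil n_0+C_0sm_ix_i\rceil$. The constant $R$ is chosen below.

An update is linear in $(\hat h,Y)$. Its dependence on $\hat h$ is a contraction in $|\cdot|_i$, and its dependence on $Y$ has norm at most one from $\|\cdot\|_n$ to $|\cdot|_i$. Also $|\cdot|_{i+1}\le|\cdot|_i$. Given the designs, the final $\hat h$ is therefore Gaussian, and its covariance in the norm $|\cdot|_t$ has operator norm at most $C\ell\sigma^2/n_0$.

The conditional mean $h$ follows the same recursion with $f$ in place of $Y$. Let $\bar h_i$ be the population ridge solution on $A$ with penalty $\lambda_i$. Since $\cE(A)\le e_t\le e_i$, the calculation in \eqref{Qbounds} gives $|f-\bar h_i|_i^2\le Ce_i$. Let $h^+$ be the update of $h$, and let $\tilde h$ be the update computed with $P$ in place of $P_n$. By \eqref{riesz},
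\[
|\tilde h-\bar h_i|_i\le\frac\kappa{1+\kappa}|h-\bar h_i|_i .
\]
The quadratic part of the empirical objective dominates $|\cdot|_i^2$. Evaluating its gradient at $\tilde h$ gives
\[
|h^+-\tilde h|_i\le\sup_{g\in\H_A,\ |g|_i\le1}(P_n-P)[g(f-\tilde h)] .
\]
The right side is the norm of a centered mean in a Hilbert space. By \eqref{sup}, \eqref{riesz} and (I2), with probability at least $1-e^{-x_i}$ it is at most
\[
C\big(\sqrt{sm_ix_i/n_i}+sm_ix_i/n_i\big)|f-\tilde h|_i\le\theta|f-\tilde h|_i,
\]
where $\theta\to0$ as $C_0\to\infty$. Hence
\[
|h^+-\bar h_i|_i\le\Big(\frac\kappa{1+\kappa}+\theta\Big)|h-\bar h_i|_i+C\theta\sqrt{e_i}.
\]
Fix a small constant $\epsilon_1\le1$. Level $0$ starts with $|h-\bar h_0|_0^2\le Ce_0$. If level $i-1$ ends with $|h-\bar h_{i-1}|_{i-1}^2\le e_{i-1}$, then level $i$ starts with $|h-\bar h_i|_i^2\le Ce_i$. For $R$ and $C_0$ large, induction shows that the final mean satisfies
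\begin{equation}\label{bias}
|h-\bar h_t|_t^2\le\epsilon_1e_t .
\end{equation}
Level $i$ is used at most $C(t_{\max}-i+1)$ times in the whole algorithm. The total failure probability is thus at most $\delta/4$.

\emph{The scores.} We compute $\hat b_j$ from this $\hat h$. We compute $z_j$ from one further batch, of size
\[
n_t'=n_t+\big\lceil C_0L\sqrt{sm_tl_tD_t}\,\big\rceil .
\]
The traces in $U_j$ and $V_j$ are taken conditionally on the designs. We again drop the subscript $t$ from $e,l,D$. The definitions give $lD\le sm_t$ and $lm_t\le2sD$. So $n_t'\ge C_0LlD$ and $n_t'\ge Llm_t$.

Let $u=f-h$. Then $\|u\|_P^2\le Ce$, and $\|u\|_\infty^2\le Csm_te$ by \eqref{sup}. By (I2), except with probability $e^{-CL}$ for each $j$,
\[
\big|(P_n-P)(u\psi_{jk})_{k\le D}\big|^2\le C\Big(\frac{DeL}{n_t'}+\frac{Dsm_teL^2}{n_t'^2}\Big)\le\frac{\epsilon_1e}{l}.
\]
Together with \eqref{bias} and \eqref{riesz}, this shows that for $|B|\le l$ the conditional means of $z_B$ and $\hat b_B$ are within squared distance $C\epsilon_1e$ of $\bar z_B$ and $\bar b_B$.

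To bound the covariance of $z_B$, regard the last batch as part of a hypothetical sample that is $C\ell^3$ times as large. The larger sample satisfies Lemma~\ref{lem:design}(i) with $x=\log(1/\delta)+C\ell$. On the actual batch we therefore have $\|g\|_n^2\le C\ell^3|g|_t^2$ for all $g\in\H_A$ and for all $g\in\H_B$ with $|B|\le l$. The noise of this batch contributes at most $C\ell^3\sigma^2/n_0$ to $\|\Cov(z_B)\|$. The fluctuation of $\hat h$ contributes at most $C\ell^6\cdot\ell\sigma^2/n_0$. There are at most $C\ell$ steps, so the exceptional events for the scoring batches have total probability at most $\delta/4$.

Now apply Lemma~\ref{lem:chi} as in \eqref{noise}, with $v=C\ell^7\sigma^2/n_0$ and a union bound over $B$ and over the steps. For $\epsilon_1$ small and $C_0$ large we obtain \eqref{scores}, except with probability $\delta/2$. The factors $1/4$ and $3$ there absorb the shift in the means. By Lemma~\ref{lem:det}, the output is $S$ with probability at least $1-\delta$.

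\emph{The sample size.} There are at most $C\ell^2$ batches, so the terms $n_0$ contribute $C\ell^9N$. Since $m_i\le Cm2^{-(t_{\max}-i)/(2\nu)}$, the terms $sm_ix_i$ contribute $Csm\log(1/\delta)$. Let $t_*=\log_2\rho^{-2}$. For $t\le t_*$ we have $D_t\le m_t\le Cd2^{-(t_*-t)/(2\nu)}$. For $t>t_*$ we have $l_t\le s2^{-(t-t_*)}$, $m_t\le Cd2^{(t-t_*)/(2\nu)}$ and $D_t\le Cd$. As $\nu>1/2$, it follows that $\sum_t\sqrt{sm_tl_tD_t}\le Csd$. The remaining terms thus contribute $CsdL\le CM$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that a selector has error probability at most $\delta$. Fix a smooth odd function $\varphi$, supported in $(-1/2,1/2)$, with $\int\varphi^2=1$. For $0<w\le1$, let
\[
\varphi_w(x)=w^{-1/2}\varphi\big((x-\tfrac12)/w\big),\qquad I_w=\big[\tfrac{1-w}2,\tfrac{1+w}2\big].
\]
There is a constant $c_*=c_*(\nu)$ such that $J(h)\le(c_*/w)^{2\nu}\|h\|^2$ whenever $h$ is a linear combination of translates of $\varphi_w$ with disjoint supports in $[0,1]$. For integer $\nu$ this follows from Parseval's identity. For other $\nu$ it follows from H\"older's inequality.

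\medskip
\emph{Step 1: the term $N$.} This is the classical mixture argument (Ingster and Suslina, 2003). Let $P$ be uniform on the cube, and let $\P_0$ be the law of the data when $f=0$. Some $j$ satisfies $\P_0(\hat S=\{j\})\le\delta/p=e^{-L}$. Take a prior on functions in $\mathcal F(s,\rho)$ with support $\{j\}$. Suppose that its likelihood ratio has second moment at most $e^{\chi(X)}$ under $\P_0$, given the design, where $\chi\ge0$. The event $\{\chi\le4\E\chi\}$ has probability at least $3/4$. The Cauchy--Schwarz inequality on this event gives
\[
3/4-\delta\le\exp\{(4\E\chi-L)/2\}.
\]
Since $L\ge\log20$, we conclude that $\E\chi\ge L/8$.

For the single function $\rho\psi_{j1}$ we have $\E\chi=n\rho^2/\sigma^2$. Hence $n\gtrsim\rho^{-2}L$, and in particular $n\gtrsim d$.

Next divide $[0,1]$ into $q=\lfloor d/c_*\rfloor$ equal bins with centers $x_b$. Take $f_j(x)=\rho\sum_b\pm\varphi(q(x-x_b))$ with independent random signs. Then $\|f_j\|=\rho$ and $J(f_j)\le1$. If $n_b$ of the $X_{ij}$ fall in bin $b$, the second moment is at most $\prod_b\cosh(C\rho^2n_b)$. So we may take $\chi=C\rho^4\sum_bn_b^2$, and
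\[
\E\chi\le C\rho^4(n+n^2/q)\le C\rho^4n^2/d .
\]
This gives $n\gtrsim\rho^{-2}\sqrt{dL}$.

If $s<2K+2$, then $M\le CdL\le CN$ and the proof is finished. From now on let $s\ge2K+2$, and let $r$ be the largest even integer below $s$. Then $r\ge2K\ge4$ and $r\ge s/2$. In each design below, coordinates that are not mentioned are uniform and independent of everything else. They do not affect \eqref{riesz}.

\medskip
\emph{Step 2: a design with hidden cancellation.} To \emph{pair} an even number of coordinates, choose a uniformly random perfect matching of them. Give each pair the values $(V,1-V)$, using independent uniform variables $V$. Define a law $\Pi$ on $[0,1]^r$ as follows. With probability $1-1/r$, pair all the coordinates. With probability $1/r$, set them all equal to a single uniform $V$; call this a \emph{diagonal} draw.

The marginals of $\Pi$ are uniform. Two given coordinates are mirror images with probability $1/r$, equal with probability $1/r$, and independent otherwise. Let $h_j^{\rm ev}$ be the even part of $h_j$ about $1/2$, viewed as an element of $L_2[0,1]$. Then, for $h=\sum_{j\le r}h_j$,
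\begin{equation}\label{Pi}
\|h\|_\Pi^2=\|h\|^2+\frac2r\sum_{j\ne j'}\langle h_j^{\rm ev},h_{j'}^{\rm ev}\rangle\in\big[\tfrac12\|h\|^2,\ 3\|h\|^2\big].
\end{equation}
On the other hand, $\sum_j\varphi_w(X_j)$ vanishes unless the draw is diagonal with $V\in I_w$. We call this event $\Omega_w$. Its probability is only $w/r$.

\medskip
\emph{Step 3: the term $sm\log(1/\delta)$.} We use $r+1$ coordinates, labeled $0,\dots,r$. Let $w=c_*(4\rho^2/r)^{1/(2\nu)}$ and $g=\rho r^{-1/2}\varphi_w$. Then $w\asymp1/m$ and $J(g)\le1/4$. Let $k$ be the least positive even integer with $k^2\ge2rw$, so that $k\le r$. Put
\[
q=rw/k^2\le1/2,\qquad g_0=\rho\varphi_q .
\]
We check that $J(g_0)\le\rho^2(c_*/q)^{2\nu}\le1$. If $k=2$, the middle expression equals $(4/r)^{2\nu-1}\le1$. If $k\ge4$, then $k^2/4\le(k-2)^2<2rw$, so $q>1/8$, and the bound holds for $\rho\le\rho_0$.

Let $X_0$ be uniform. If $X_0\notin I_q$, draw $(X_1,\dots,X_r)$ from $\Pi$. If $X_0\in I_q$, choose $k$ of these coordinates at random and set them equal to
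\[
V=\tfrac12+\tfrac wq\big(X_0-\tfrac12\big),
\]
and pair the rest. In this second case $V$ is uniform on $I_w$, and $kg(V)=g_0(X_0)$. For $j\ge1$, the density of $X_j$ is $1-qk/r+k^{-1}\mathbf 1_{I_w}$, which lies in $[1/2,3/2]$.

To verify \eqref{riesz}, write $h=h_0+h'$, where $h'$ collects the components $1,\dots,r$. Given $X_0\in I_q$, the $k$ equal coordinates contribute a term with second moment at most
\[
\frac{k^2}{r}\sum_{j\geq 1}\E h_j(V)^2\le\frac{k^2}{rw}\|h'\|^2=\frac{\|h'\|^2}q .
\]
The paired coordinates contribute an orthogonal term with second moment at most $2\|h'\|^2$. With \eqref{Pi}, this gives $\|h'\|_P^2\le4\|h'\|^2$, and hence $\|h\|_P^2\le5\|h\|^2$. Given $X_0\notin I_q$, the function $h'$ has mean zero and is independent of $X_0$. So $\|h\|_P^2\ge\frac14\|h'\|^2$. It follows that
\[
\|h_0\|\le\|h\|_P+\|h'\|_P\le5\|h\|_P,\qquad\|h\|^2\le29\|h\|_P^2 .
\]
Thus $P\in\mathcal P(K,30)$.

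Consider the two functions
\[
f^{(0)}=\sum_{j=1}^r\rho\psi_1(x_j),\qquad f^{(1)}=f^{(0)}+\sum_{j=1}^rg(x_j)-g_0(x_0).
\]
Since $\psi_1$ is even about $1/2$ and $g$ is odd, both belong to $\mathcal F(s,\rho)$ for $\rho\le\rho_0$. Their supports differ. By construction they agree at $X$, except on an event of probability at most $w/r$. If no observation falls in this event, the data have the same conditional law under both. Therefore $2\delta\ge(1-w/r)^n\ge e^{-2nw/r}$, which gives $n\gtrsim sm\log(1/\delta)$.

\medskip
\emph{Step 4: the term $sd\log p$.} Now let $w=c_*/d$ and $g=\rho\varphi_w$, so that $J(g)\le1$. Put $\pi=w/r\le1/(2K)$. Form $p'=\lfloor p/r\rfloor$ disjoint groups of $r$ coordinates. Draw $Z$ from the Bernoulli law with mean $2K\pi$, and independently draw $V$ uniformly from $I_w$. Given $(Z,V)$, the groups are independent. Each equals $(V,\dots,V)$ with probability $Z/(2K)$, and otherwise is drawn from $\Pi(\cdot\mid\Omega_w^c)$. Then every group has law $\Pi$, and all marginals are uniform.

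Let $h\in\H_A$ with $|A|\le Ks$, and let $h_{(i)}$ be its part on group $i$. Let $u$ be the value of $h$ when all coordinates equal $V$. Each $h_{(i)}$ has mean zero under $\Pi$. Consequently
\[
\E[h\mid Z,V]=\bar u+\frac Z{2K}(u-\bar u),\qquad\text{where }\bar u=-\frac\pi{1-\pi}\E u .
\]
Since $\pi\le1/4$,
\begin{equation}\label{shared}
\Var\E[h\mid Z,V]\le\frac\pi{2K}\E(u-\bar u)^2\le\frac{\pi\,\E u^2}{2K(1-\pi)^2}\le\frac\pi K\E u^2 .
\end{equation}
For a single group, $\pi\E u^2\le\|h_{(i)}\|_\Pi^2$. So \eqref{shared} gives $\E\Var(h_{(i)}\mid Z,V)\ge\frac12\|h_{(i)}\|_\Pi^2$. Conditional independence and \eqref{Pi} now yield $\|h\|_P^2\ge\frac14\|h\|^2$. In the other direction, $\E u^2\le|A|\,\|h\|^2/w$. Hence \eqref{Pi} and \eqref{shared} give
\[
\|h\|_P^2\le\Big(3+\frac{|A|}{Kr}\Big)\|h\|^2\le5\|h\|^2 .
\]
Thus $P\in\mathcal P(K,5)$.

Consider $p'+1$ hypotheses: the zero function, and the sum of $g(x_j)$ over each group. At the point $X$, each of them takes one of the two values $0$ and $Zrg(V)$. Let $n_Z$ be the number of observations with $Z=1$. Given all the design variables, the hypotheses induce at most $2^{n_Z}$ distinct laws for the responses. The success probabilities of hypotheses that share a law sum to at most one. Averaging over the hypotheses and using Markov's inequality,
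\[
\frac9{10}\le\E\min\Big\{1,\frac{2^{n_Z}}{p'+1}\Big\}\le\frac1{\sqrt{p'+1}}+\frac{4K\pi n}{\log_2(p'+1)} .
\]
As $p'\ge1$, this gives $n\gtrsim\pi^{-1}\log(p'+1)\gtrsim sd\log(p/s)$. Finally, $sd\log s\le Csm$, and this is covered by Step 3. So $n\gtrsim sd\log p$.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Bourgain, J. (2014). An improved estimate in the restricted isometry problem. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116. Springer.
\item Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris} 334, 495--500.
\item Brugiapaglia, S., Dirksen, S., Jung, H. C. and Rauhut, H. (2021). Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs. \emph{Appl. Comput. Harmon. Anal.} 53. arXiv:2005.06994.
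\item Butucea, C. and Stepanova, N. (2017). Adaptive variable selection in nonparametric sparse additive models. \emph{Electron. J. Stat.} 11, 2321--2357.
\item Comminges, L. and Dalalyan, A. S. (2012). Tight conditions for consistency of variable selection in the context of high dimensionality. \emph{Ann. Statist.} 40, 2667--2696.
\item Fan, J. and Jiang, J. (2005). Nonparametric inferences for additive models. \emph{J. Amer. Statist. Assoc.} 100, 890--907.
\item Gayraud, G. and Ingster, Y. (2012). Detection of sparse additive functions. \emph{Electron. J. Stat.} 6, 1409--1448.
\item Gross, D. (2011). Recovering low-rank matrices from few coefficients in any basis. \emph{IEEE Trans. Inform. Theory} 57, 1548--1566.
\item Haviv, I. and Regev, O. (2017). The restricted isometry property of subsampled Fourier matrices. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2169. Springer.
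\item Huang, J., Horowitz, J. L. and Wei, F. (2010). Variable selection in nonparametric additive models. \emph{Ann. Statist.} 38, 2282--2313.
\item Ingster, Y. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Koltchinskii, V. and Yuan, M. (2010). Sparsity in multiple kernel learning. \emph{Ann. Statist.} 38, 3660--3695.
\item Kotekal, S. and Gao, C. (2023). Minimax signal detection in sparse additive models. arXiv:2304.09398.
\item Krieg, D. (2019). Optimal Monte Carlo methods for $L^2$-approximation. \emph{Constr. Approx.} 49, 385--403.
\item Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 1302--1338.
\item Meier, L., van de Geer, S. and B\"uhlmann, P. (2009). High-dimensional additive modeling. \emph{Ann. Statist.} 37, 3779--3821.
\item Needell, D. and Tropp, J. A. (2009). CoSaMP: Iterative signal recovery from incomplete and inaccurate samples. \emph{Appl. Comput. Harmon. Anal.} 26, 301--321.
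\item Raskutti, G., Wainwright, M. J. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. \emph{J. Mach. Learn. Res.} 13, 389--427.
\item Ravikumar, P., Lafferty, J., Liu, H. and Wasserman, L. (2007). Sparse additive models. arXiv:0711.4555. Journal version: \emph{J. R. Stat. Soc. Ser. B} 71 (2009), 1009--1030.
\item Shen, X., Pan, W. and Zhu, Y. (2012). Likelihood-based selection and sharp parameter estimation. \emph{J. Amer. Statist. Assoc.} 107, 223--232.
\item Tropp, J. A. (2015). An introduction to matrix concentration inequalities. \emph{Found. Trends Mach. Learn.} 8, 1--230.
\item Wahl, M. (2014). Variable selection in high-dimensional additive models based on norms of projections. arXiv:1406.0052.
\item Zhang, C.-H. and Huang, J. (2008). The sparsity and bias of the Lasso selection in high-dimensional linear regression. \emph{Ann. Statist.} 36, 1567--1594.
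\item Zhang, T. (2011). Adaptive forward-backward greedy algorithm for learning sparse representations. \emph{IEEE Trans. Inform. Theory} 57, 4689--4708.
\item Zhang, Y., Liu, W. and Yang, Y. (2026). A unified descriptive-complexity framework for model selection under correlated designs. arXiv:2608.26618.
\end{list}}

\end{document}
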